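\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal partitions of hypergraphs into classes meeting many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Scott conjectured that every $r$-uniform hypergraph with $m$ edges has a partition into $k$ classes, each meeting at least $(1-(1-1/k)^r-o(1))m$ edges.
We prove this, with no error term, whenever $r\ge Ck$ for an absolute constant $C$.
The linear dependence on $k$ is necessary: the conjecture fails for $r\le(2-\varepsilon)k$ when $k$ is large, and for $k=r\ge17$.
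For all $k\ge r+2$ we show that the optimal bound is $\left(\frac1{k-r+1}-o(1)\right)m$.
\end{abstract}

\section{Introduction}
A classical partitioning problem asks for a vertex partition that optimizes one quantity.
The standard example is Max-Cut, for which Edwards \cite{Ed} found the sharp improvement on the bound given by a random partition.
In a {\it judicious} partitioning problem, every class has to behave well at the same time.
For instance, Bollob\'as and Scott \cite{BS99} proved that a graph with $m$ edges has a bipartition in which both classes span at most $m/4+O(\sqrt m)$ edges.
The survey \cite{Sc} gives an account of the area.

This paper concerns partitions of $r$-uniform hypergraphs ({\it $r$-graphs}) in which every class meets many edges.
For $r,k\ge2$, let $\gamma(r,k)$ be the largest constant such that every $r$-graph with $m$ edges has a $k$-partition in which each class meets at least $(\gamma(r,k)-o(1))m$ edges.
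In a uniformly random partition, a given class meets a given edge with probability $1-(1-1/k)^r$, and complete $r$-graphs show that $\gamma(r,k)$ is at most this number.
We state the following conjecture as it is formulated in \cite{ST}.

\begin{conj}[Bollob\'as and Scott \cite{BS00}]\label{conj}
Every $r$-graph with $m$ edges has a $k$-partition in which each class meets at least $\left(1-(1-1/k)^r-o(1)\right)m$ edges.
\end{conj}

For graphs, Ma, Yen and Yu \cite{MYY} showed that $\gamma(2,2)=3/4$ and $\gamma(2,k)=1/(k-1)$ for $k\ge3$, with stars being extremal in the second case.
So the conjecture needs some restriction on $k$, and the problem is to decide when it holds and what replaces it otherwise.
The case $(r,k)=(3,2)$ follows from \cite{BS97}. For $(4,2)$ see \cite{HWZZ}, and the comment on that paper in \cite{ST}.
The diagonal case $k=r$ has received the most attention.
Improving a bound of Ma and Yu \cite{MY}, Spink and Tiba \cite{ST} proved the conjecture for $k=r=3$.
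Haslegrave \cite{Ha} showed that $\gamma(r,r)\ge r/(3r-4)$ for $r\ge4$, and recently Lin and Zeng \cite{LZ1,LZ2} obtained $\gamma(4,4)\ge37/64$ and $\gamma(r,r)\ge(11-\sqrt{13})/18$.
As far as we know, $\gamma(r,k)$ has not been determined for any pair with $r\ge4$ and $k\ge3$.

Our main result proves Conjecture~\ref{conj} in a stronger form as soon as $r$ is at least a constant multiple of $k$.

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that the following holds for all $k\ge2$ and $r\ge Ck$.
Every $r$-graph with nonnegative edge weights of total $m$ has a $k$-partition in which each class meets edges of total weight at least
\[
\left(1-\left(1-\frac1k\right)^r\right)m.
\]
\end{thm}

Our second result gives the optimal bound when there are many classes. It extends the theorem of Ma, Yen and Yu to all uniformities.

\begin{thm}\label{thm2}
Let $r\ge2$ and $k\ge r+2$. Every $r$-graph with $m$ edges has a $k$-partition in which each class meets at least
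\[
\frac{m}{k-r+1}-O_r\big(m^{r/(r+1)}\big)
\]
edges. Moreover, $\gamma(r,k)=1/(k-r+1)$.
\end{thm}

Thus $\gamma(r,k)$ is now known for all but finitely many $k$ when $r$ is fixed, and for all but finitely many $r$ when $k$ is fixed.
The range in Theorem~\ref{thm1} is best possible up to the value of $C$, and even the diagonal case of the conjecture is false.

\begin{prop}\label{prop}
We have $\gamma(r,k)<1-(1-1/k)^r$ in each of the following cases:
{\rm(i)} $k>r$; {\rm(ii)} $k=r\ge17$; {\rm(iii)} $r\le(2-\varepsilon)k$, where $\varepsilon>0$ is fixed and $k$ is sufficiently large.
\end{prop}

Both theorems use the two-stage approach that goes back to \cite{BS97} and was developed for digraphs by Lee, Loh and Sudakov \cite{LLS} and by Liu, Ma and Zu \cite{LMZ}.
One first places the vertices of large degree deliberately, and then relies on the remaining vertices to balance the classes.
In \cite{LMZ} the decisive vertices, called huge, are singled out by comparison with the imbalance left after the first stage, and the loss they cause is set against a surplus over the random bound.
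The proof of Theorem~\ref{thm1} resembles this, with two new ingredients.
A vertex is huge for a class if it lies in unexpectedly many edges that this class has missed so far.
And the second stage uses a stopping-time lemma (Lemma~\ref{lem:pack}) in place of a concentration inequality, which is why no error term appears.

We end the introduction with the constructions.

\begin{proof}[Proof of Proposition~\ref{prop}]
Take disjoint sets $X$ and $Y$, with $|X|=n$ and $|Y|$ arbitrarily large, and let the edges be all sets with $r-1$ vertices in $X$ and one in $Y$.
A class containing $j$ vertices of $X$ and a proportion $p$ of $Y$ misses a proportion $(1-p)\binom{n-j}{r-1}/\binom{n}{r-1}$ of the edges.

For (i) let $n=r-1$. At least $k-r+1$ classes avoid $X$, so
\begin{equation}\label{eq:upper}
\gamma(r,k)\le\frac1{k-r+1}.
\end{equation}
This is less than $1-(1-1/k)^r$, because $(1-1/k)^{-r}>1+\frac r{k-1}\ge1+\frac1{k-r}$.

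Now let $n=(j+1)k-h$, and define the {\it deficiency} of a class $V_i$ as $\max\{0,j+1-|V_i\cap X|\}$.
The deficiencies sum to at least $h$, so some class has deficiency $\iota\ge1$ and $p\le\iota/h$.

For (ii) take $j=1$ and $h=5$. This class misses a proportion at least $3/5$ if $\iota=2$, and at least $\frac45\cdot\frac{r-4}{2r-5}$ if $\iota=1$.
The last expression increases with $r$, and exceeds $0.358$, $0.361$ and $0.369$ at $r=17$, $18$ and $22$.
On the other hand, $(1-1/r)^r$ is less than $0.357$ for $r=17$, less than $0.359$ for $r\le21$, and always less than $0.368$.

For (iii) we may assume by (i) that $\rho=r/k\in[1,2-\varepsilon]$. Fix a large $j=j(\varepsilon)$ and take $h=\lceil\sqrt k\rceil$.
As $k\to\infty$, the class misses a proportion at least $(1-o(1))(1-\frac\rho{j+1})^j$. Since
\[
j\log\Big(1-\frac\rho{j+1}\Big)=-\rho+\frac{\rho(2-\rho)}{2(j+1)}+O(j^{-2}),
\]
this exceeds $e^{-\rho}>(1-1/k)^r$.
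\end{proof}

Section 2 contains notation and lemmas.
Theorems~\ref{thm1} and \ref{thm2} are proved in Sections 3 and 4, and Section 5 discusses the remaining cases.

\section{Preliminaries}

\subsection{Notations}
All hypergraphs are finite, and logarithms are natural. We write $\log^+x=\log\max\{x,1\}$ and $[k]=\{1,\dots,k\}$.
Let $H$ be an $r$-graph on $V$ in which each edge $f$ has a weight $w_f\ge0$.
For $S\subseteq V$, let $d(S)$ be the total weight of the edges meeting $S$, and $u(S)$ that of the edges disjoint from $S$.
The {\it degree} of a vertex $v$ is $d(\{v\})$. We also put
\[
d_S(v)=u(S\setminus\{v\})-u(S\cup\{v\}),
\]
the total weight of the edges that contain $v$ and have no other vertex in $S$.
This is non-increasing in $S$, does not depend on whether $v\in S$, and satisfies $\sum_{v\notin S}d_S(v)=r\,u(S)$.
A {\it $p$-random} subset contains each element independently with probability $p$.

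\subsection{Previous lemmas}
We need two standard facts on random subsets of a finite set.

\begin{lem}\label{lem:neg}
Place each element independently in $A$ with probability $p$, in $A'$ with probability $p'$, and in neither with probability $1-p-p'>0$.
If $\varphi,\varphi'$ are non-increasing set functions, then $\E[\varphi(A)\varphi'(A')]\le\E\varphi(A)\,\E\varphi'(A')$.
\end{lem}

\begin{proof}
Given $A$, the set $A'$ is a $\frac{p'}{1-p}$-random subset of the complement of $A$. So $\E[\varphi'(A')\mid A]$ is non-decreasing in $A$.
By Harris's inequality \cite{Har}, a non-increasing and a non-decreasing function of a $p$-random set have nonpositive covariance.
\end{proof}

\begin{lem}\label{lem:bessel}
If $S$ is a $p$-random subset with $0<p<1$, then every set function $\varphi$ satisfies
\[
p(1-p)\sum_v\Big(\E\big[\varphi(S\setminus\{v\})-\varphi(S\cup\{v\})\big]\Big)^2\le\operatorname{Var}\varphi(S).
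\]
\end{lem}

\begin{proof}
Apply Bessel's inequality to $\varphi(S)-\E\varphi(S)$ and the orthonormal variables $(p-\one_{v\in S})/\sqrt{p(1-p)}$.
\end{proof}

\subsection{Two lemmas on random orderings}
The first lemma lets us study one class at a time.
Its procedure is the moving knife of Dubins and Spanier \cite{DS}, run along a random ordering as in Pluh\'ar's colouring algorithm \cite{Pl}.

\begin{lem}\label{lem:pack}
Let $\mathcal F_1,\dots,\mathcal F_k$ be families of subsets of a finite set $R$, and let $U_v$ $(v\in R)$ be independent and uniform on $[0,\theta]$.
Let $T_i$ be the least $x\in[0,\theta]$ with $\{v:U_v\le x\}\in\mathcal F_i$, and let $T_i=\theta$ if there is none.
If $\sum_i\E T_i<\theta$, then there are pairwise disjoint sets $R_i\in\mathcal F_i$, $i\in[k]$.
\end{lem}

\begin{proof}
Let $n=|R|$. For an ordering $\pi$ of $R$, let $N_i(\pi)$ be the least $j\ge0$ with $\{\pi(1),\dots,\pi(j)\}\in\mathcal F_i$, or $n+1$ if there is none.
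The labels define a uniformly random ordering $\pi$. The $j$th smallest label is independent of $\pi$ and has mean $\theta j/(n+1)$.
Hence $\E T_i=\theta\,\E N_i(\pi)/(n+1)$, and so $\sum_i\E N_i(\pi)<n+1$.

Given $\pi$, put $s_0=0$. In step $i$, let $s_i$ be the least $j\ge s_{i-1}$ with $\{\pi(s_{i-1}+1),\dots,\pi(j)\}\in\mathcal F_i$.
If there is no such $j$, we say that step $i$ {\it fails} and put $s_i=n$. Consider the ordering
\[
\pi_i=\big(\pi(s_{i-1}+1),\dots,\pi(n),\ \pi(s_{i-1}),\pi(s_{i-1}-1),\dots,\pi(1)\big).
\]
Whether $s_{i-1}=j$ is decided by $\pi(1),\dots,\pi(j)$. So by reading $\pi_i$ from the right we can recover $s_{i-1}$, and then $\pi$.
Thus $\pi\mapsto\pi_i$ is a bijection, and $\E N_i(\pi_i)=\E N_i(\pi)$.

It follows that some $\pi$ satisfies $\sum_iN_i(\pi_i)\le n$. Suppose that step $i$ is the first to fail for this $\pi$.
Then $N_j(\pi_j)=s_j-s_{j-1}$ for $j<i$, while $N_i(\pi_i)\ge n-s_{i-1}+1$. These numbers sum to at least $n+1$, a contradiction.
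So no step fails, and the $k$ segments are the required sets.
\end{proof}

The second lemma estimates how long a class takes to reach its target.
Let $G$ be a weighted $r$-graph with total weight $W$ and degrees $c_v$, and put
\[
\sigma(G)=\frac1r\sum_v\min\{c_v,1\}^2.
\]
Let the vertices arrive at independent exponential times of mean $r$.
Let $W(t)$ be the total weight of the edges with no vertex that has arrived by time $t$, and let $\tau(y)=\min\{t\ge0:W(t)\le y\}$.
The target will be perturbed by an amount that depends on the arrival times, so we bound
\[
\xi=\sup_{0\le s\le1/2}\big(\tau(1-s)-4s\big).
\]
The treatment of the overshoot below is in the spirit of Lorden's inequality \cite{Lo}.

\begin{lem}\label{lem:time}
$\E\xi\le\log^+W+\min\{33,\ 37(W+1)\sigma(G)\}$.
\end{lem}

\begin{proof}
We may assume $W>0$. Write $\sigma=\sigma(G)$ and $\bar\sigma=\min\{\sigma,1\}$.
Let $c_v(t)$ be the weight of the edges counted by $W(t)$ that contain $v$.
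Then $W(t)$ drops by $c_v(t)$ at rate $1/r$ for each $v$, and $\sum_vc_v(t)=rW(t)$.

Fix $y\in[1,2]$ and let
\[
\zeta_y=\sup_{\tau(y)\le t\le\tau(1/2)}\Big(t-\tau(y)-4\big(W(\tau(y))-W(t)\big)\Big)\ge0.
\]
For $\tau(y)\le t<\tau(1/2)$ we have $1/2<W(t)\le2$ and $c_v(t)\le\min\{c_v,2\}$. Hence $\frac1r\sum_vc_v(t)^2\le4\bar\sigma$.
With $\lambda=1/(32\bar\sigma)$, this gives
\[
\lambda+\frac1r\sum_v\big(e^{-4\lambda c_v(t)}-1\big)\le\lambda-4\lambda W(t)+32\lambda^2\bar\sigma\le0.
\]
So $\exp(\lambda(t+4W(t)))$ is a supermartingale between the times $\tau(y)$ and $\tau(1/2)$.
By the maximal inequality for nonnegative supermartingales, $\PP(\zeta_y>x)\le e^{-\lambda x}$.
From this and the definition of $\zeta_y$ we get
\begin{equation}\label{eq:speed}
\E\zeta_y\le32\bar\sigma\quad\text{and}\quad\tau(y')\le\tau(y)+4(y-y')+\zeta_y\ \text{ for all }y'\in[1/2,y].
\end{equation}
In particular $\xi\le\tau(1)+\zeta_1$. If $W\le1$, then $\tau(1)=0$ and we are done.

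Suppose $W>1$, and let $\omega=1-W(\tau(1))\in[0,1]$.
Consider the sum of $(W(t-)-W(t))/W(t-)$ over the jump times $t\le\tau(1)$.
Its compensator grows at rate $\frac1r\sum_vc_v(t)/W(t)=1$, so its expectation is $\E\tau(1)$.
A jump from $x$ to $x'>1$ contributes at most $\log(x/x')$, and the last jump, from $x$ to $1-\omega$, contributes at most $\log x+\omega$. Therefore
\begin{equation}\label{eq:wald}
\E\tau(1)\le\log W+\E\omega\le\log W+1\le W.
\end{equation}
If $v$ causes the last jump, then $\omega\le\min\{c_v,1\}$, and $v$ arrives at a time $t$ with $1<W(t-)\le1+c_v$.
The probability of such an arrival is at most $\frac1r\E[\tau(1)-\tau(1+c_v)]$.
This is at most $(4c_v+32\sigma)/r$ when $c_v\le1$, by \eqref{eq:speed}, and at most $W/r$ always, by \eqref{eq:wald}. Thus
\[
\E\omega\le\frac1r\sum_{c_v\le1}c_v(4c_v+32\sigma)+\frac1r\sum_{c_v>1}W\le4\sigma+32\sigma W+\sigma W\le37\sigma W.
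\]
We conclude that $\E\xi\le\log W+\min\{1,37\sigma W\}+32\bar\sigma$, which implies the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
We use the constants
\[
B=2\cdot10^6,\qquad D=B+2,\qquad K=320Be^D,\qquad C=\big(10^8Ke^{2D}\big)^2.
\]
Let $r\ge Ck$ and put $L=-r\log(1-1/k)$, so that $L\ge r/k\ge C$.
Let $H$ be a weighted $r$-graph on $V$. We may assume that its total weight is positive, and scale it to be $e^L$.
We have to find a partition $V=V_1\cup\dots\cup V_k$ with $u(V_i)\le1$ for every $i$.

\subsection{The initial partition}
Define $a,b>0$ and $\theta$ by
\[
(1-a)^r=e^{D-L},\qquad(1-a-b)^r=e^{2-L},\qquad\theta=1-k(a+b).
\]
Then $1-a-b=(1-1/k)e^{2/r}>1/2$, and $\theta=(k-1)(e^{2/r}-1)\in(0,1/4]$. Moreover,
\begin{equation}\label{eq:ab}
b\le\frac b{1-a}=1-e^{-B/r}\le\frac Br,\qquad a(1-a)=(1-a)^2\big(e^{(L-D)/r}-1\big)\ge\frac L{8r}.
\end{equation}

Divide $[0,1]$ into $[0,\theta]$, $k$ intervals of length $a$, and $k$ intervals of length $b$.
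Give the vertices independent uniform labels $U_v\in[0,1]$. The intervals induce a random partition
\[
V=R\cup P_1\cup\dots\cup P_k\cup Q_1\cup\dots\cup Q_k,
\]
in which $R$ is $\theta$-random, each $P_i$ is $a$-random and each $Q_i$ is $b$-random. Indices are taken modulo $k$.
For $x\le\theta$, let $R(x)=\{v:U_v\le x\}$.
The set $P_i$ will go to class $i$, the set $Q_i$ is a buffer shared by classes $i-1$ and $i$, and $R$ is kept for the second stage.
Buffers of this kind have been used for hypergraph colouring in \cite{CK,AB}.

\subsection{Placing the huge vertices}
For $c\ge0$ let
\[
\psi(c)=\int_0^\infty\min\{1,ce^{-t}\}\,dt,
\]
which equals $c$ for $c\le1$ and $1+\log c$ for $c>1$.
Note that $\min\{c,1\}\le\psi(c)\le c$ and $\psi(c)^2\le2c$.
Put $p_v=\E\psi(d_{P_i}(v))$, a number that does not depend on $i$.
Call $v$ {\bf huge} for class $i$ if $d_{P_i}(v)>Kp_v$, and let $Z_i$ be the set of such vertices. It is determined by $P_i$.
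Each class takes its huge vertices from the next buffer; that is, we set
\[
S_i=P_i\cup(Q_i\setminus Z_{i-1})\cup(Q_{i+1}\cap Z_i).
\]
The sets $S_1,\dots,S_k$ partition $V\setminus R$.

Let $T_i$ be the least $x\in[0,\theta]$ with $u(S_i\cup R(x))\le1$, and let $T_i=\theta$ if there is none. It suffices to show that
\begin{equation}\label{eq:goal}
\E T_i<\theta/k\quad\text{for every }i\in[k].
\end{equation}
Indeed, by \eqref{eq:goal} there is an outcome of the initial partition for which the conditional expectation of $\sum_iT_i$ is less than $\theta$.
Given this outcome, the sets $S_i$ are fixed and the labels in $R$ are independent and uniform on $[0,\theta]$.
Lemma~\ref{lem:pack} then gives disjoint sets $R_i\subseteq R$ with $u(S_i\cup R_i)\le1$, and the unused vertices may be placed anywhere.

From now on we fix $i$ and write $P=P_i$, $Z=Z_i$ and $c_v=d_P(v)$. Let
\[
S^*=P\cup Q_i\cup(Q_{i+1}\cap Z)\quad\text{and}\quad N=Q_i\cap Z_{i-1}=S^*\setminus S_i.
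\]
Thus $N$ is the set of vertices that class $i$ gives up.
Let $G$ be the weighted $r$-graph on $V\setminus S^*$ formed by the edges disjoint from $S^*$, and let $W=u(S^*)$ be its total weight.
For an edge $f$ put $z_f=|f\cap Z|/r$, and define
\[
X=e^{-D}u(P),\qquad Y=e^{-2}W,\qquad g=e^{-D}\,\E\sum_{f\cap P=\emptyset}w_f\big(1-e^{-Bz_f}\big).
\]
Note that $\E X=1$. Finally, let
\[
\Gamma=2-2\E\sqrt Y.
\]
This number will be our surplus over the random bound, and every loss will be compared with it.

\begin{claim}\label{cl1}
$\Gamma\ge\E(\sqrt Y-1)^2+g$ and $\Gamma\ge\E(\sqrt X-1)^2>0$.
\end{claim}

\begin{proof}
Let $\beta=b/(1-a)$, so that $(1-\beta)^r=e^{-B}$.
Given $P$, the vertices outside $P$ avoid $S^*$ independently, with probability $1-\beta$ for a vertex outside $Z$ and $1-2\beta\le(1-\beta)^2$ for a vertex of $Z$.
So every edge $f$ disjoint from $P$ satisfies
\begin{equation}\label{eq:survive}
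\PP(f\cap S^*=\emptyset\mid P)\le e^{-B-Bz_f}.
\end{equation}
Hence $\E Y\le1-g$ and $\E[Y\mid P]\le X$.
The first assertion follows from the identity $\Gamma=\E(\sqrt Y-1)^2+1-\E Y$.
By Jensen's inequality, $\Gamma\ge2-2\E\sqrt X=\E(\sqrt X-1)^2$. This is positive, since $X=0$ when $P=V$.
\end{proof}

\subsection{Bounding the losses}
The next claim is the place where a large ratio $r/k$ pays off.

\begin{claim}\label{cl2}
$\displaystyle\frac1r\sum_vp_v^2\le\frac{128e^{2D}}{\sqrt L}\,\Gamma$.
\end{claim}

\begin{proof}
Put $M=\sqrt L\ge4$ and $X_v=e^{-D}u(P\setminus\{v\})$. Write $p_v=p'_v+p''_v$, where
\[
p'_v=\E\big[\psi(c_v)\one_{X_v\le M}\big]\quad\text{and}\quad p''_v=\E\big[\psi(c_v)\one_{X_v>M}\big].
\]

Let $\varphi(S)=(e^{-D}u(S))^{1/2}$ and $\Delta_v=\varphi(P\setminus\{v\})-\varphi(P\cup\{v\})\ge0$.
Factoring a difference of squares gives $e^{-D}c_v\le2\sqrt{X_v}\,\Delta_v$. Hence $p'_v\le2e^D\sqrt M\,\E\Delta_v$.
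Claim~\ref{cl1} gives $\operatorname{Var}\varphi(P)\le\Gamma$, so by Lemma~\ref{lem:bessel} and \eqref{eq:ab},
\[
\sum_v(p'_v)^2\le4e^{2D}M\cdot\frac{8r}L\,\Gamma=\frac{32e^{2D}r\Gamma}{\sqrt L}.
\]

The pair $(c_v,X_v)$ is independent of the event $v\notin P$. This event has probability at least $1/2$, and on it $X_v=X$.
So $\E X_v\le2$, and therefore $\PP(X_v>M)\le2/M$. By the Cauchy--Schwarz inequality,
\[
(p''_v)^2\le\frac2M\,\E\big[2c_v\one_{X_v>M}\big]\le\frac8M\,\E\big[c_v\one_{v\notin P}\one_{X>M}\big].
\]
We have $\sum_{v\notin P}c_v=re^DX$, and $X\le4(\sqrt X-1)^2$ when $X\ge4$.
Thus $\sum_v(p''_v)^2\le32e^Dr\Gamma/\sqrt L$ by Claim~\ref{cl1}.
The claim follows from $p_v^2\le2(p'_v)^2+2(p''_v)^2$.
\end{proof}

\begin{claim}\label{cl3}
$5\cdot10^4\,\E\sigma(G)\le\Gamma/8+g/4$.
\end{claim}

\begin{proof}
A vertex $v\notin S^*$ has degree $d_{S^*}(v)\le c_v$ in $G$.
If $v\notin Z$, then $\min\{d_{S^*}(v),1\}^2\le Kp_v\psi(c_v)$.
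So the expected contribution to $\sigma(G)$ of the vertices outside $Z$ is at most $\frac Kr\sum_vp_v^2$.
The vertices of $Z$ contribute at most
\[
\frac1r\sum_{v\in Z\setminus S^*}d_{S^*}(v)=\sum_{f\cap S^*=\emptyset}w_fz_f.
\]
By \eqref{eq:survive} and the inequality $ye^{-y}\le1-e^{-y}$, this has expectation at most $e^2g/B$.
Claim~\ref{cl2} now gives
\[
\E\sigma(G)\le\frac{128Ke^{2D}}{\sqrt C}\,\Gamma+\frac{e^2}B\,g,
\]
and the assertion follows from the choice of $B$ and $C$.
\end{proof}

It remains to bound the cost of giving up $N$. We first change the time scale. Let
\[
x(t)=(1-a-b)\big(1-e^{-t/r}\big).
\]
This function is increasing and concave, and $x(2)=\theta/k$.
Define $t_0$ by $x(t_0)=\theta$. On $[0,t_0]$ we have $x'(t)=(1-a-b-x(t))/r\ge1/(4r)$, and so $x(t)\ge t/(4r)$.
For $0\le t\le t_0$ put
\[
\ell(t)=\sum_{v\in N}d_{P\cup R(x(t))}(v).
\]
An edge disjoint from $S_i\cup R(x(t))$ either avoids $S^*$ as well, or contains a vertex of $N$ and avoids $P\cup R(x(t))$. Hence
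\begin{equation}\label{eq:split}
u\big(S_i\cup R(x(t))\big)\le u\big(S^*\cup R(x(t))\big)+\ell(t).
\end{equation}
The function $\ell$ is non-increasing. Let $s=\min\{\ell(0),1/2\}$, and let $t_1$ be the length of the initial interval $\{t\in[0,t_0]:\ell(t)>1/2\}$.

\begin{claim}\label{cl4}
$\E(4s+t_1)\le g/4$.
\end{claim}

\begin{proof}
Fix $v$ and $t\in[0,t_0]$, and let $\mu=\min\{1,d_{P\cup R(x(t))}(v)\}$.
The event $v\in Q_i$ has probability $b$ and depends only on $U_v$.
The variables $\one_{v\in Z_{i-1}}$ and $\mu$ do not depend on $U_v$. They are non-increasing functions of the disjoint sets $P_{i-1}$ and $P\cup R(x(t))$, respectively.
So by Lemma~\ref{lem:neg} and symmetry,
\[
\E[\one_{v\in N}\,\mu]\le b\,\PP(v\in Z)\,\E\mu.
\]
Also,
\[
\E\big[d_{P\cup R(x(t))}(v)\mid P\big]=c_v\Big(1-\frac{x(t)}{1-a}\Big)^{r-1}\le c_ve^{-t/8},
\]
so $\E\mu\le\E\min\{1,c_ve^{-t/8}\}$ by concavity. Summing over $v$, we obtain
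\[
\E\min\{1,\ell(t)\}\le b\sum_v\PP(v\in Z)\,\E\min\{1,c_ve^{-t/8}\}.
\]
Now $s\le\min\{1,\ell(0)\}$ and $t_1\le2\int_0^{t_0}\min\{1,\ell(t)\}\,dt$. By the definition of $\psi$, it follows that
\[
\E(4s+t_1)\le(4+16)\,b\sum_vp_v\,\PP(v\in Z).
\]
A vertex $v\in Z$ has $p_v<c_v/K$, and $c_v$ is independent of the event $v\notin P$. Therefore
\[
\sum_vp_v\,\PP(v\in Z)\le\frac2K\,\E\sum_{v\in Z\setminus P}c_v=\frac{2r}K\,\E\sum_{f\cap P=\emptyset}w_fz_f\le\frac{4re^D}K\,g,
\]
where the last step uses $z\le2(1-e^{-Bz})$ for $0\le z\le1$.
Since $b\le B/r$, we get $\E(4s+t_1)\le80Be^Dg/K=g/4$.
\end{proof}

\subsection{Completing the proof}
Condition on $P$, $Q_i$ and $Q_{i+1}\cap Z$. These sets determine $S^*$ and $G$.
The labels of the vertices $v\notin S^*$ remain independent, and $U_v$ is uniform on a set $J_v$.
Here $J_v$ is obtained from $[0,1]$ by removing the intervals of $P_i$ and $Q_i$, and also that of $Q_{i+1}$ if $v\in Z$.
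Thus $J_v\supseteq[0,\theta]$, and its measure satisfies $|J_v|\le1-a-b$.
Define the arrival time $\eta_v$ of $v$ by
\[
1-e^{-\eta_v/r}=\frac{|J_v\cap[0,U_v]|}{|J_v|}.
\]
Under our conditioning these times are independent and exponential with mean $r$.
We use them to define $W(t)$, $\tau(y)$ and $\xi$ for $G$, as in Lemma~\ref{lem:time}.
If $\eta_v\le t<t_0$, then $|J_v\cap[0,U_v]|\le x(t)<\theta$, which means that $v\in R(x(t))$.
Hence $u(S^*\cup R(x(t)))\le W(t)$ for all $t<t_0$.

Define $t^*\in[0,t_0]$ by $x(t^*)=T_i$.
If $\max\{\tau(1-s),t_1\}<t<t_0$, then $W(t)\le1-s$ and $\ell(t)\le s$, so $t^*\le t$ by \eqref{eq:split}. It follows that
\begin{equation}\label{eq:tstar}
t^*\le\max\{\tau(1-s),t_1\}\le\xi+4s+t_1.
\end{equation}

We apply Lemma~\ref{lem:time} conditionally and then take expectations. For its main term, note that
\[
\log^+W=\max\{0,2+\log Y\}\le2\sqrt Y,
\]
so $\E\log^+W\le2-\Gamma$.
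Its error term is at most $33\le(\sqrt Y-1)^2/4$ when $Y\ge169$, and at most $37(169e^2+1)\sigma(G)\le5\cdot10^4\sigma(G)$ otherwise.
Combining this with \eqref{eq:tstar} and Claims~\ref{cl3}, \ref{cl4} and \ref{cl1}, we get
\[
\E t^*\le2-\Gamma+\frac14\E(\sqrt Y-1)^2+\frac\Gamma8+\frac g4+\frac g4\le2-\frac{3\Gamma}8<2.
\]
Since $x$ is concave and increasing, $\E T_i\le x(\E t^*)<x(2)=\theta/k$.
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm1}. \qed

\section{Proof of Theorem~\ref{thm2}}
We prove a weighted statement that is suitable for induction.
Splitting off a vertex of very large degree and counting with single-vertex moves are ideas from \cite{BS00,Ha}.
The product that we maximize is the Nash welfare of fair division (see \cite{CKMPSW}).
The point is that a vertex of small degree counts twice in the resulting inequality.

\begin{lem}\label{lem:many}
Let $r\ge1$ and $q\ge3$ be integers, let $k=r+q-1$, and let $\varepsilon>0$.
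Let $H$ be a weighted $r$-graph of total weight $1$, and let $Y$ be a set of vertices of degree at most $\varepsilon$ that meets every edge.
Then $H$ has a $k$-partition with $d(V_j)\ge\alpha:=1/q-2\varepsilon$ for all $j\in[k]$.
\end{lem}

\begin{proof}
We may assume $\alpha>0$, and we use induction on $r$.
Suppose first that some vertex $v\notin Y$ has degree at least $\alpha$. Then $r\ge2$.
Make $\{v\}$ a class, and replace each edge by an $(r-1)$-subset that avoids $v$ and still meets $Y$, adding the weights of equal subsets.
No degree increases, so induction provides the other $k-1$ classes.

We may therefore assume that all vertices outside $Y$ have degree less than $\alpha$; this covers the case $r=1$.
Choose a $k$-partition that maximizes $\prod_jy_j$, where $y_j=d(V_j)+\varepsilon$. Suppose for a contradiction that $d(V_1)<\alpha$.
For $v\in V_j$ with $j\ne1$, put $a_v=d_{V_1}(v)$ and $b_v=d_{V_j}(v)$.
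Moving $v$ to $V_1$ does not increase the product, so $(y_1+a_v)(y_j-b_v)\le y_1y_j$. Equivalently,
\[
\frac{a_v}{y_1+a_v}\le\frac{b_v}{y_j}.
\]
As $\sum_{v\in V_j}b_v\le d(V_j)<y_j$, summing gives
\begin{equation}\label{eq:nash}
\sum_{v\notin V_1}\frac{a_v}{y_1+a_v}<k-1.
\end{equation}
Since $y_1<1/q-\varepsilon$, we have $y_1+a_v<1/q$ for $v\in Y$, and $y_1+a_v<2/q$ for every $v\notin V_1$.
Each edge disjoint from $V_1$ has a vertex in $Y$, and these edges have total weight more than $1-1/q$.
So the left side of \eqref{eq:nash} is at least
\[
\Big(1-\frac1q\Big)\Big(q+\frac{(r-1)q}2\Big)=\frac{(q-1)(r+1)}2=k-1+\frac{(r-1)(q-3)}2\ge k-1,
\]
a contradiction.
\end{proof}

Now let $H$ be an $r$-graph with $m$ edges, and put $q=k-r+1\ge3$.
Let $X$ be the set of vertices of degree more than $m^{r/(r+1)}$, and let $Y=V(H)\setminus X$.
Then $|X|\le rm^{1/(r+1)}$, so at most $r^rm^{r/(r+1)}$ edges lie inside $X$.
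Delete these edges, and let $m'$ be the number that remain. The bound is trivial if $m'=0$.
Otherwise give every remaining edge weight $1/m'$, and apply Lemma~\ref{lem:many} with $\varepsilon=m^{r/(r+1)}/m'$.
Each class then meets at least
\[
\frac{m'}q-2m^{r/(r+1)}\ge\frac m{k-r+1}-(r^r+2)m^{r/(r+1)}
\]
edges. Together with \eqref{eq:upper}, this proves Theorem~\ref{thm2}. \qed

\section{Concluding remarks}
We have determined $\gamma(r,k)$ for $k\le r/C$ and for $k\ge r+2$.
Between these ranges we do not know its value, but the proportion of missed edges in Conjecture~\ref{conj} is always correct up to a factor $e$:
{\it for all $r,k\ge2$, every $r$-graph of total weight $m$ has a $k$-partition in which each class misses weight at most $e(1-1/k)^rm$.}
To see this, let $L$ be as in Section~3. We may assume $L>1$, and we scale the total weight to $e^{L-1}$.
Then $\E\tau(1)\le L$ by \eqref{eq:wald}. Since $\tau(1)$ is not constant, $\E[1-e^{-\tau(1)/r}]<1/k$, and Lemma~\ref{lem:pack} applies with $R=V$ and $\theta=1$.

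Our constant $C$ is very large, and we have not tried to optimize it.
Proposition~\ref{prop} shows that it cannot be less than $2$.

\begin{que}
Does the conclusion of Theorem~\ref{thm1} hold whenever $r\ge2k$?
\end{que}

It would also be interesting to know whether Theorem~\ref{thm2} extends to $k=r+1$, that is, whether $\gamma(r,r+1)=1/2$.
This would determine the diagonal case asymptotically, since our construction with $j=1$ and $h=\lceil\sqrt r\rceil$ gives $\gamma(r,r)\le1/2+O(r^{-1/2})$.

\end{document}
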